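# Exact electron removal spectra from the ground state density functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ordinary ground state density functional of a finite Coulomb system yields its whole electron removal spectrum through an explicit formula. Let the energy be minimized over densities that vanish on the wall of a thin hollow needle with an opening at a point $\mathbf r$. After a universal rescaling, the density along the axis of the needle tends to the exact imaginary time hole Green function at $\mathbf r$. This determines the main lines, the satellites and the continuum, together with their weights. A static potential inside the needle couples the Kohn-Sham eigenvalues to this spectrum. The exchange formula of Amusia and Shaginyan is recovered at first order in the interaction.

*PACS:* 31.15.E-; 33.60.+q

*Keywords:* Density functional theory; Spectral function; Kohn-Sham eigenvalues

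---

Density functional theory (DFT) [1] reduces the ground state problem of many electrons to the minimization of one universal functional. The density also fixes the energies at which an electron can be removed, but the Hohenberg-Kohn argument offers no way to find them short of solving the many-body problem again. Amusia and Shaginyan [2] proposed to obtain these energies $\epsilon_i$ by differentiating the total energy with respect to the occupation numbers $n_i$ of the Kohn-Sham (KS) orbitals $\phi_i$. With exact exchange and local correlation they found

$$
\epsilon_i=\varepsilon_i+\langle\phi_i|\Sigma_x-v_x|\phi_i\rangle, \tag{1}
$$

where $\varepsilon_i$ is the KS eigenvalue, $\Sigma_x$ the Fock exchange operator and $v_x$ the exchange potential. Such a derivative supplies only one level per orbital, and it requires an extension of the functional to other occupation numbers. In the random phase approximation it misses ionization energies by several eV [3].

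Within ordinary DFT, the tail of the density gives the first ionization energy [4], and the response part of the KS potential gives the mean removal energy at each point [5]. A comparable theorem for the individual deeper levels is lacking [6]. Exact schemes that reach these levels introduce new objects: functionals of ensemble weights [7] or of excited determinants [8], or potentials that depend on frequency or time [9]. The closest work is that of Jacob and Kurth [10], from whom we take the idea of a fictitious tunnelling tip. They express the spectral function through its KS counterpart, but they need an additional, nonequilibrium functional of the density and the steady current. Their tip is described by a coupling matrix, and its electrons do not interact with the sample.

In this Letter we show that, for electron removal, no new functional is needed. The complete local removal spectrum can be read from constrained minimizers of the usual ground state functional. We prove this in continuous space, with the full Coulomb interaction between all electrons. The main formula does not assume that a KS potential exists, which according to a recent preprint can fail for Coulomb molecules [11].

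We use atomic units and consider $N\ge2$ electrons with the Hamiltonian

$$
H_N=T+V,\qquad T=-\frac12\sum_j\Delta_j,\qquad V=\sum_jv(\mathbf x_j)+\sum_{i<j}\frac{g}{|\mathbf x_i-\mathbf x_j|}. \tag{2}
$$

Here $v$ is the potential of finitely many point nuclei plus a bounded function vanishing at infinity. The coupling constant is $g=1$ for the real system and $g=0$ for KS particles. We assume that the ground state energy $E$ is an isolated eigenvalue of finite multiplicity, as it is for neutral atoms and molecules and for positive ions [12].

Let $\Psi$ be a normalized ground state. We regard $\psi(\mathbf x)=\sqrt N\,\Psi(\mathbf x,\cdot)$ as a vector in the Hilbert space $\mathcal K$ of the first spin and the other $N-1$ electrons. Since $\Psi$ lies in the Sobolev space $H^2$, the function $\psi$ is continuous, and the density is $\rho=\|\psi\|^2$. The local hole Green function at imaginary time $t\geq 0$ is

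$$
G(\mathbf r,t)=\langle\psi(\mathbf r),e^{-tB}\psi(\mathbf r)\rangle=\int e^{t\epsilon}A(\mathbf r,d\epsilon),\qquad B=H_{N-1}-E. \tag{3}
$$

The measure $A$ is the removal spectral function, and $G$ determines it by uniqueness of the Laplace transform. A state of the ion with energy $E_k$ contributes a line at $\epsilon_k=E-E_k$, whose weight is the squared modulus of its Dyson orbital at $\mathbf r$.

Take any point $\mathbf r$ other than a nucleus as the origin. Write $\mathbf x=(\mathbf y,z)$ with $\mathbf y\in\mathbb R^2$, choosing a $z$ axis that avoids the nuclei. The wall of the needle is a cylinder of radius $a$ with a short gap,

$$
S_a=\{|\mathbf y|=a,\ |z|\ge a\}.
$$

Let $F[\rho]$ be the Levy-Lieb functional [13], and let $\rho_a$ be a solution of

$$
\min\Big\{F[\rho]+\int v\rho\,d\mathbf x\ :\ \int\rho\,d\mathbf x=N,\quad \sqrt\rho=0\ \text{on }S_a\Big\}. \tag{4}
$$

The constraint is meant in the sense of traces. A wave function vanishes when an electron is on $S_a$ exactly if its density does, and the minimum defining $F$ is attained [13]. Hence $\rho_a$ is a ground state density of (2) with Dirichlet conditions on $S_a$.

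Put $q=j_0/a$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$, and put $\ell=\ln(1/a)$. Our main result is the following. *For every $\tau>0$,*

$$
\boxed{\ G(\mathbf r,2\tau)=\lim_{a\to0}\frac{e^{2q^2\tau}}{c_a}\,\rho_a(\mathbf x_\tau),\qquad \mathbf x_\tau=(\mathbf 0,\,a+q\tau).\ } \tag{5}
$$

*The number $c_a$, defined in eq. (11) below, is of order $\ell^{-2}$ and does not depend on $v$, $N$, $g$ or $\mathbf r$.*

If the ground level is a single spin multiplet, spin rotation invariance makes $G$ the same for all ground states, and (5) holds as written. For any other degeneracy, every sequence $a\to0$ has a subsequence along which (5) holds with the $G$ of some ground state.

The mechanism is simple. Transverse confinement makes the needle a barrier of height $q^2/2$, under which the amplitude falls as $\exp(-z\sqrt{q^2+2B})\approx e^{-qz}e^{-Bz/q}$. The depth therefore acts as an imaginary time $z/q$, which is the traversal time of Büttiker and Landauer [14]. The tunnelling electron leaves the molecule in a vanishing part of this time, so its repulsion drops out.

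For later use we prove (5) in a more general form. Let $P=\{|\mathbf y|<a,\ z>a\}$, and replace $v$ in (4) by real potentials $v_a$ such that

$$
\begin{aligned}
&v_a-v\to0\ \text{ in norm as a multiplication operator from }H^1\text{ to }L^2,\\
&|v_a|\le C\ \text{ in }P,\\
&v_a(a\mathbf y',a+q\tau)\to w(\tau)\ \text{ for almost all }|\mathbf y'|<1,\ \tau>0.
\end{aligned} \tag{6}
$$

We call $w$ the profile of $v_a$. The claim is

$$
\lim_{a\to0}\frac{e^{2q^2\tau}}{c_a}\,\rho_a(\mathbf x_\tau)=G(\mathbf r,2\tau)\exp\Big(-2\int_0^\tau w(\tau')\,d\tau'\Big). \tag{7}
$$

Equation (5) is the case $v_a=v$, $w=0$. The proof has four steps. Throughout, $C$ and $c$ are positive constants independent of $a$ and of an auxiliary parameter $\delta$, while $C_\delta$ may depend on $\delta$.

The first step concerns a single free particle. Let $L_a=-\frac12\Delta$ with Dirichlet conditions on $S_a$. Then $e^{-tL_a}$ is the semigroup of Brownian motion killed on $S_a$ [15]. Let $\sigma_a(\mathbf x,t)$ be the probability that a path from $\mathbf x$ survives up to time $t$. The function

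$$
U(\mathbf x)=\max\Big\{0,\ln\frac{|\mathbf y|}{a}\Big\}+\frac1{4\pi a}\int_{|\mathbf y'|=a,\ |z'|<a}\frac{dS'}{|\mathbf x-\mathbf x'|} \tag{8}
$$

is positive and continuous. It is harmonic off $S_a$, because the surface sources of its two terms cancel in the gap. Moreover $U\le C$ for $|\mathbf y|\le a$, and $U\ge\ell/4$ for $|\mathbf y|=a^{3/4}$. By optional stopping, a path starting in $|\mathbf y|<a$ reaches $|\mathbf y|=a^{3/4}$ before $S_a$ with probability at most $C/\ell$. A free path reaches this radius in mean time at most $a^{3/2}/2$, so it takes longer than $a$ with probability at most $a^{1/2}/2$. Thus $\sigma_a(\mathbf x,a)\le C/\ell$ for $|\mathbf y|<a$.

For $\Phi\in L^2(\mathbb R^3;\mathcal K)$, comparison with the free heat kernel gives $\|(e^{-tL_a}\Phi)(\mathbf x)\|\le Ct^{-3/4}\|\Phi\|_{L^2}$. For $t>a$, the semigroup property gives also the bound $C\sigma_a(\mathbf x,a)(t-a)^{-3/4}\|\Phi\|_{L^2}$. Integrating these bounds against $e^{-t}$, we find

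$$
\|[(L_a+1)^{-1}\Phi](\mathbf x)\|\le C\ell^{-1}\|\Phi\|_{L^2},\qquad|\mathbf y|<a. \tag{9}
$$

Next put $\zeta_a(\mathbf x)=\int_0^\infty e^{-t}\sigma_a(\mathbf x,t)\,dt$. This function lies between 0 and 1, and it is the bounded weak solution of $-\frac12\Delta\zeta_a=1-\zeta_a$ off $S_a$ with zero boundary values. Closing the gap can only lower the survival probability. Therefore

$$
\zeta_a\ge1-\frac{K_0(\sqrt2\,|\mathbf y|)}{K_0(\sqrt2\,a)},\qquad|\mathbf y|>a,
$$

where $K_0$ is the modified Bessel function. It follows that $\zeta_a\to1$ off the axis, and that $\zeta_a\ge c/\ell$ for $|\mathbf y|\ge2a$. Since $\zeta_a$ is nonnegative and superharmonic off $S_a$, the mean value inequality carries this lower bound through the gap, along a fixed number of balls with radii proportional to $a$. Together with $\zeta_a\le a+\sigma_a(\cdot,a)$, this gives

$$
\zeta_a(\mathbf y,a)\le C/\ell\quad(|\mathbf y|<a),\qquad\zeta_a(\mathbf y,a)\ge c/\ell\quad(|\mathbf y|\le a/2). \tag{10}
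$$

Let $u(\mathbf y)\propto J_0(q|\mathbf y|)$ be the positive normalized lowest Dirichlet mode of the disc $|\mathbf y|<a$, and define

$$
m=\int_{|\mathbf y|<a}u(\mathbf y)\,\zeta_a(\mathbf y,a)\,d\mathbf y,\qquad c_a=m^2u(\mathbf 0)^2. \tag{11}
$$

By (10), $ca/\ell\le m\le Ca/\ell$, so $c_a$ is of order $\ell^{-2}$.

Multiplying the equation for $\zeta_a$ by $\theta\zeta_a$, with $0\le\theta\in C_c^\infty(\mathbb R^3)$, we obtain

$$
\int\theta|\nabla\zeta_a|^2=2\int\theta\zeta_a(1-\zeta_a)-\frac12\int(1-\zeta_a^2)\Delta\theta\ \to\ 0 .
$$

So $1-\zeta_a$, $\nabla\zeta_a$ and $\Delta\zeta_a$ (taken off $S_a$) all tend to zero locally in $L^2$. Let $T_a$ be the sum of the operators $L_a$ over the electrons, and let $Z_a=\prod_j\zeta_a(\mathbf x_j)$. For any antisymmetric $\Xi\in C_c^\infty$ of $N$ or $N-1$ electrons, $Z_a\Xi$ lies in the domain of $T_a$, and the product rule gives

$$
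Z_a\Xi\to\Xi\ \text{ in }H^1,\qquad T_aZ_a\Xi\to T\Xi\ \text{ in }L^2. \tag{12}
$$

The second step shows that the needle does not disturb the system in the limit, and that its entrance samples $\psi(\mathbf r)$. Let $V_a$ be the total potential with $v_a$ in place of $v$. By Hardy's inequality and (6), $V_a$ is bounded from $H^1$ to $L^2$ and tends to $V$ in that operator norm. Hence $H_{N,a}=T_a+V_a$ is self-adjoint on the domain of $T_a$ and is bounded below uniformly in $a$. Its quadratic form is a restriction of that of $H_N$, up to an error $o(1)\|\cdot\|_{H^1}^2$. The same holds for $N-1$ electrons.

Each min-max level of $H_{N,a}$ is therefore at least the corresponding level of $H_N$ minus $o(1)$. The trial functions (12) show that the lowest level $E_a$ obeys $\limsup E_a\le E$. Since $E$ is isolated and finitely degenerate, $E_a\to E$, and $E_a$ is an eigenvalue for small $a$. In particular (4) has a solution.

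The ground states $\Psi_a$ form a minimizing sequence for $H_N$. Because of the spectral gap, a subsequence converges in $H^1$ to a ground state $\Psi$, and we keep to this subsequence. Then

$$
(T_a+1)\Psi_a=(E_a+1-V_a)\Psi_a\to(T+1)\Psi\quad\text{in }L^2. \tag{13}
$$

Put $B_a=H_{N-1,a}-E_a$. By (12), $Z_a\Xi\to\Xi$ and $B_aZ_a\Xi\to B\Xi$ on a core of $B$, so $B_a\to B$ in the strong resolvent sense. Bounded continuous functions of $B_a$ thus converge strongly to those of $B$ [16].

Given $\delta>0$, choose $\Xi$ with $\|(T+1)(\Psi-\Xi)\|\le\delta$, and set $D=\Psi_a-Z_a\Xi$. By (12) and (13), $\|(T_a+1)D\|\le\delta+o(1)$. The terms of $T_a$ commute and are nonnegative, so the same bound holds for $(L_a+1)D$, with $L_a$ acting on the first electron. Equation (9) then gives

$$
\|D(\mathbf x,\cdot)\|\le C(\delta+o(1))/\ell,\qquad|\mathbf y|<a.
$$

Uniformly on the disc $|\mathbf y|<a$, $z=a$, we have $(Z_a\Xi)(\mathbf x,\cdot)=\zeta_a(\mathbf x)[\Xi(\mathbf r,\cdot)+o(1)]$. The Sobolev inequality gives $\|\Xi(\mathbf r,\cdot)-\Psi(\mathbf r,\cdot)\|\le C\delta$. Using (10) and letting $\delta\to0$, we obtain for $\psi_a(\mathbf x)=\sqrt N\,\Psi_a(\mathbf x,\cdot)$

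$$
\sup_{|\mathbf y|<a}\|\psi_a(\mathbf y,a)-\zeta_a(\mathbf y,a)\,\psi(\mathbf r)\|=o(1/\ell). \tag{14}
$$

The third step propagates (14) along the needle. In $P$ the Schrödinger equation reads

$$
\Big(-\frac12\Delta+Q(\mathbf x)\Big)\psi_a=0,\qquad Q=B_a+v_a(\mathbf x)+gW(\mathbf x),\qquad W(\mathbf x)=\sum_{j=2}^N\frac1{|\mathbf x-\mathbf x_j|}. \tag{15}
$$

Choose $M>0$ such that $B_a\ge-M/2$ and $|v_a|\le M/2$ in $P$. Then $Q\ge-M$. Fix $\tau_1$ larger than the value of $\tau$ in (7), and fix $\delta>0$. Choose a continuous function $0\le\Theta\le1$ and a smooth function $\tilde w$, both of compact support, such that

$$
\|(1-\Theta(B))\psi(\mathbf r)\|\le\delta,\qquad|\tilde w|\le M/2,\qquad\int_0^{\tau_1}|w-\tilde w|\,d\tau\le\delta .
$$

Define

$$
f(\tau)=\exp\Big(-\tau B_a-\int_0^\tau\tilde w\,d\tau'\Big)\,\Theta(B_a)\,\psi(\mathbf r). \tag{16}
$$

Then $\|f\|\le Ce^{M\tau}$, while $\|f''\|$, $\|B_af\|$ and $\|f\|_{H^1}$ are at most $C_\delta e^{M\tau}$.

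For fixed $\tau$, both $f$ and $B_af$ converge to the corresponding expressions with $B$ in place of $B_a$. So $f$ converges weakly in $H^1$ with convergent energy, and therefore strongly in $H^1$. By Hardy's inequality, $W(\mathbf x)$ is bounded from $H^1$ to $L^2$ uniformly in $\mathbf x$. As $|\mathbf x|\to\infty$ it tends to zero on compactly supported functions, and hence on every element of $H^1$. Consequently

$$
\sup_{|\mathbf y|<a}\|W(\mathbf y,a+q\tau)f(\tau)\|\to0\qquad\text{for each }\tau>0. \tag{17}
$$

Write $s=z-a$. Let $h$ be the decaying harmonic function in $P$ that vanishes on the wall and equals $\zeta_a-mu$ at $s=0$. By (11) it contains only the higher transverse modes, whose wave numbers are at least $q_1=j_1/a$ with a fixed $j_1>j_0$. By (10), its $L^2$ norm over the cross section at $s$ is at most $Cme^{-q_1s}$. We compare $\psi_a$ with

$$
\tilde\psi=m\,u(\mathbf y)e^{-qs}f(s/q)+h(\mathbf x)f(0). \tag{18}
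$$

Since $f'=-(B_a+\tilde w)f$, direct substitution gives the residual

$$
R\equiv\Big(-\frac12\Delta+Q\Big)\tilde\psi=m\,u\,e^{-qs}\Big[(v_a-\tilde w+gW)f-\frac{f''}{2q^2}\Big]+h\,Qf(0), \tag{19}
$$

where $f$ and $\tilde w$ in the bracket are taken at $\tau=s/q$. Let $\beta_a(\tau)$ be the norm of the bracket averaged over the cross section with weight $u^2$. Then $\beta_a\le C_\delta e^{M\tau}$. By (6), (17) and dominated convergence, $\int_0^{\tau_1}\beta_a\,d\tau\le C\delta+o(1)$. Furthermore,

$$
b(s)\equiv\int u\,\|R\|\,d\mathbf y\le m\,e^{-qs}\big[\beta_a(s/q)+C_\delta e^{-(q_1-q)s}\big]. \tag{20}
$$

We estimate the error $\xi=\psi_a-\tilde\psi$ by the method of M. and T. Hoffmann-Ostenhof [17]. The function $\xi_\eta=(\|\xi\|^2+\eta^2)^{1/2}$ satisfies $\xi_\eta\Delta\xi_\eta\ge\mathrm{Re}\langle\xi,\Delta\xi\rangle$. Inserting $\frac12\Delta\xi=Q\xi+R$ and letting $\eta\to0$, we obtain, in the weak sense,

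$$
-\frac12\Delta\|\xi\|\le M\|\xi\|+\|R\|\qquad\text{in }P. \tag{21}
$$

Both $u$ and $\|\xi\|$ vanish on the wall. Testing (21) with $u$ shows that $Y(s)=\int u\|\xi\|\,d\mathbf y$ obeys $-Y''+\kappa^2Y\le2b$, where $\kappa^2=q^2-2M$. As $Y$ is continuous and bounded, the maximum principle gives

$$
Y(s)\le Y(0)e^{-\kappa s}+\frac1\kappa\int_0^\infty e^{-\kappa|s-s'|}\,b(s')\,ds'. \tag{22}
$$

At the entrance $\tilde\psi=\zeta_af(0)$. Since $\int u\,d\mathbf y\le Ca$ and $m\ge ca/\ell$, eq. (14) gives $Y(0)\le(\delta+o(1))m$.

Now insert (20) into (22), multiply by $e^{qs}/m$, and use $0\le q-\kappa\le2M/q$. For $s\le q\tau_1$, the range $s'>s$ and the term containing $q_1$ each contribute at most $C_\delta q^{-2}$. Thus, uniformly for $0\le s\le q\tau_1$,

$$
\frac{e^{qs}}{m}Y(s)\le e^{2M\tau_1}\Big[\frac{Y(0)}m+\frac q\kappa\int_0^{\tau_1}\beta_a\,d\tau\Big]+\frac{C_\delta}{q^2}\le C\delta+o(1). \tag{23}
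$$

The last step passes from this average to the axis. Put $\mu=m\,u(\mathbf 0)e^{-q^2\tau}$, and consider the ball of radius $a/2$ around $\mathbf x_\tau$. In this ball $u\ge c\,u(\mathbf 0)$, so by (23) the mean of $\|\xi\|$ is at most $(C\delta+o(1))\mu$. The mean value property gives $|h|\le Ca^{-1}me^{-q_1q\tau}=o(\mu)$ there. By (19), $\|R\|$ is then bounded in the ball by a constant $R_0\le C_\delta\mu$.

According to (21), the function

$$
\Big(\|\xi(\mathbf x)\|+\tfrac13R_0|\mathbf x-\mathbf x_\tau|^2\Big)\cosh(\sqrt{2M}\,x_4)
$$

is subharmonic in the four variables $(\mathbf x,x_4)$. Its mean value inequality gives $\|\xi(\mathbf x_\tau)\|\le(C\delta+o(1))\mu$. Hence $\sqrt{\rho_a(\mathbf x_\tau)}/\mu$ differs from $\|f(\tau)\|$ by at most $C\delta+o(1)$. By (16), the limit of $\|f(\tau)\|$ differs from $G(\mathbf r,2\tau)^{1/2}\exp(-\int_0^\tau w\,d\tau')$ by at most $C\delta$. Since $\delta$ is arbitrary, eqs. (7) and (5) are proved.

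Individual levels follow from finitely many of the limits (5). Fix $\tau_0>0$, put $\gamma_n=G(\mathbf r,2(n+1)\tau_0)$ for $0\le n<2p$, and solve

$$
\det\big(\gamma_{i+j+1}-\lambda\gamma_{i+j}\big)_{0\le i,j<p}=0. \tag{24}
$$

The constant $c_a$ cancels from this equation. Write its roots in decreasing order as $\exp(2\tau_0\epsilon_k^{(p)})$. If $A(\mathbf r,\cdot)$ consists of exactly $p$ lines, (24) returns them exactly. If its support is infinite, let $\epsilon_1>\dots>\epsilon_k$ be its highest lines, separated from the rest of the support by a gap $d>0$. Then, for $p\ge k$,

$$
\epsilon_k^{(p)}\le\epsilon_k^{(p+1)}\le\epsilon_k,\qquad\epsilon_k-\epsilon_k^{(p)}=O(e^{-2p\vartheta}),\qquad\cosh\vartheta=2e^{2\tau_0d}-1. \tag{25}
$$

This is the standard Lanczos estimate [18]. The roots of (24) are the Ritz values of multiplication by $\lambda=e^{2\tau_0\epsilon}$ in $L^2(\lambda A)$, restricted to polynomials of degree below $p$, so the min-max principle gives the inequalities. For the rate, put $\lambda_*=e^{2\tau_0(\epsilon_k-d)}$ and multiply the polynomials of degree below $k$ by the Chebyshev polynomial of degree $p-k$ in $2\lambda/\lambda_*-1$. Every member of this $k$-dimensional trial space has relative weight $O(e^{-2p\vartheta})$ on $[0,\lambda_*]$. The ionization energies $-\epsilon_k$ are thus approached from above, exponentially fast in $p$.

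We now turn to the KS eigenvalues. Suppose that $\rho$ has a KS potential $v_s$ satisfying the assumptions stated after (2), that both ground levels are single spin multiplets, and that $\rho(\mathbf r)>0$. The KS Green function is

$$
G_s(\mathbf r,t)=\sum_in_i|\phi_i(\mathbf r)|^2e^{t\varepsilon_i}.
$$

Give the KS system the same needle, with potentials $v_{s,a}$ that satisfy (6) relative to $v_s$ and have profile $w$. By the second step, its density $\rho_{s,a}$ tends to $\rho$ in $L^1$. Apply (7) with $g=0$ and (5) with $g=1$. The constant $c_a$ is the same in both. Therefore $\rho_{s,a}(\mathbf x_\tau)/\rho_a(\mathbf x_\tau)\to1$ for all $\tau>0$ if and only if

$$
\int e^{2\tau\epsilon}A(\mathbf r,d\epsilon)=\exp\Big(-2\int_0^\tau w\,d\tau'\Big)\sum_in_i|\phi_i(\mathbf r)|^2e^{2\tau\varepsilon_i}. \tag{26}
$$

This is the exact coupling equation between the two spectra. It says that the static local potential which makes the KS density correct inside the needle also converts the KS levels into the true spectral function.

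Equation (26) fixes the profile uniquely, as $w(\tau)=\partial_t\ln(G_s/G)$ at $t=2\tau$. Potentials with this profile exist for almost every $\mathbf r$. Indeed, $\psi(\mathbf r)$ has finite kinetic energy for almost every $\mathbf r$, so $\partial_t\ln G$ is finite at $t=0$. It is nondecreasing and bounded above by the top of the spectrum, and hence $w$ is bounded. The potentials $v_s+w((z-a)/q)1_P$ then satisfy (6), because the Sobolev inequality in $\mathbf y$ gives $\|1_P\varphi\|\le Ca^{1/2}\|\varphi\|_{H^1}$.

If the exact KS potentials of the densities $\rho_a$ exist and satisfy (6), their profile must be this $w$. The external and Hartree potentials vanish at $\mathbf x_\tau$ in the limit, the latter by the argument leading to (17). In that case $w$ is the limit of the ordinary exchange-correlation potential. We have not proved this regularity of the exact KS potentials in general, and eqs. (5) and (25) do not depend on it.

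Two known results appear as special cases. At the entrance of the needle,

$$
w(0)=\frac1{\rho(\mathbf r)}\Big[\sum_in_i\varepsilon_i|\phi_i(\mathbf r)|^2-\int\epsilon\,A(\mathbf r,d\epsilon)\Big], \tag{27}
$$

which is the response potential of [5]. The relation of Chong, Gritsenko and Baerends is thus the first moment of (26).

Next, for closed shells, standard first order perturbation theory in $g$ at fixed density [19] gives the static self-energy $g(\Sigma_x-v_x)$. To this order $G$ keeps the form of $G_s$, with perturbed orbitals and with exponents $\varepsilon_i+g\langle\phi_i|\Sigma_x-v_x|\phi_i\rangle$. At $g=1$ these are the occupied levels (1) with correlation omitted. Equation (5) contains all orders, and it holds whether or not the perturbation series converges.

Two electrons provide an example where the exact KS potential can be treated without assuming (6). The orbital is proportional to $\sqrt{\rho_a}$, so $v_{s,a}=\varepsilon+\Delta\sqrt{\rho_a}/(2\sqrt{\rho_a})$, where we take $-\varepsilon$ to be the first ionization energy. Let $\bar v_a(\tau)$ be the average of $v_{s,a}$ over the cross section $z=a+q\tau$ with weight $u\sqrt{\rho_a}$. Put $\alpha_a(\tau)=m^{-1}e^{q^2\tau}\int u\sqrt{\rho_a}\,d\mathbf y$. Integration by parts gives, in the weak sense,

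$$
\bar v_a\alpha_a=\varepsilon\alpha_a-\alpha_a'+\frac{\alpha_a''}{2q^2}. \tag{28}
$$

By (23), $\alpha_a$ tends locally boundedly to $\alpha=G(\mathbf r,2\tau)^{1/2}$. So $\bar v_a\alpha_a\to w\alpha$ as distributions on $\tau>0$, with $w=\varepsilon-\partial_t\ln G|_{t=2\tau}$, in agreement with (26). This profile is nonnegative and nonincreasing, which is an exact condition on the functional. For helium, eq. (1) gives a single removal level, whereas the profile also carries the shake-up lines and the double ionization continuum.

To conclude, eq. (5) expresses the exact local removal spectrum of an atom, molecule or cluster through the ordinary ground state functional. Equation (24) gives convergent bounds for the successive ionization energies, and eq. (26) links the spectrum to the KS eigenvalues. The result covers electron removal only, while the schemes of [2] and [10] also address electron addition. The densities in (5) are exponentially small, and we give no rate for the limit $a\to0$. The formula should therefore be read as an exact property of the functional and a test for its approximations, and its numerical use remains open.
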